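# A short proof of Shelah's theorem on random expansions of polynomial 0–1 contexts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that extension counts in a random finite structure behave like powers of its size. Shelah's theorem says that this behaviour, and elimination of quantifiers down to algebraic closures, survive the addition of weakly dependent random relations with irrational exponents. We give a short, self-contained proof and sharpen the error term. We also show that the exponent Shelah prescribes for closure-preserving extensions can be wrong, and we prove the theorem with a corrected exponent.

## 1. Introduction

Shelah and Spencer [SS] proved the 0–1 law for $G(n,n^{-\alpha})$ with $\alpha$ irrational. Baldwin and Shelah [BS] extended it to finite symmetric vocabularies, and Baldwin [B] added a successor relation. Related recent work treats bases of bounded degree [K] and real-valued logics on $G(n,p)$ [BZ].

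The main theorem of Shelah's paper [Sh] allows an arbitrary polynomial base, which may itself be random, and weakly dependent new relations. It is Conclusion 4.17, which incorporates Claim 4.11 and gives limit laws through Lemma 2.14. (I use the labels of the arXiv source, where 4.17 is the last item of §3.)

I know of no other proof in this generality. Shelah's argument uses several auxiliary orders, trees of partial embeddings, an analysis of overlap components, a separation step and a switching argument. For independent edges, extension counts can be obtained from Spencer [Sp], from Kim and Vu [KV], or most simply from central moments, as in Šileikis and Warnke [SW]. Those results do not cover weak dependence or the logical half of the theorem. The logical argument in [BS] uses amalgams with no new relations, which a general base need not have.

The proof here uses only Markov's inequality, König's lemma and a sunflower lemma proved below. It makes three simplifications.

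1. The exponent of the *maximum* extension count is defined for all pairs. The order theory then reduces to inequalities for one weight function.
2. One short concentration lemma, for an arbitrary family of embeddings, replaces §§4–5 of [Sh]. It improves the error $\sqrt{\mu}\log N$ to $\sqrt{\mu\log N}$.
3. To eliminate a quantifier, we work over a set of nearly minimal weight. Unwanted algebraic extensions are then rare by a single inequality, and no amalgamation is needed.

Several ingredients are borrowed. Safe and rigid extensions come from [SS], and sunflowers from [ER]. Bounding upper tails through disjoint copies is standard [Sp, JR, W]. The lower tail combines Freedman's supermartingale [F] with an exposure in the spirit of [KV]. Infima of weights come from Hrushovski's constructions [BShi], and pulling back a witness resembles a step in [BS].

Sections 2–7 contain the statement and the whole proof. Section 8 compares the statement with the printed one.

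## 2. Contexts

Vocabularies are relational, with finitely many symbols of each arity. Relations hold only of tuples of distinct elements. Embeddings are induced, and subsets are identified with substructures.

A *context* is a sequence $M=M_n$ of random finite structures with $N=|M|\to\infty$ in probability. "Whp" means with probability tending to 1. A bound with exponent $\gamma+o(1)$ means that, for each $\varepsilon>0$, it holds whp with error at most $\varepsilon$ in the exponent.

A finite structure *occurs* if the probability that it embeds in $M$ does not tend to 0. Whp all substructures of $M$ of any given size occur. Let $A\subseteq B$, where $B$ occurs.

* $A\le_i B$ ($B$ is *algebraic* over $A$) if, for some constant $K$, whp every embedding $A\to M$ has at most $K$ extensions to $B$.
* $A\le_s B$ if no $C$ with $A\subsetneq C\subseteq B$ is algebraic over $A$.
* A pair $A<_sB$ is *primitive* if there is no $C$ with $A<_sC<_sB$.

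The context is *polynomial* if each primitive pair has an exponent $\alpha(A,B)>0$ such that whp every embedding of $A$ has $N^{\alpha(A,B)+o(1)}$ extensions to $B$.

**Lemma 1.** In a polynomial context, $\alpha$ extends to all pairs $A\subseteq B$ with $B$ occurring. Whp every embedding of $A$ has at most $N^{\alpha(A,B)+o(1)}$ extensions to $B$, with equality if $A\le_sB$. Inside any occurring structure:

(a) $\alpha(A,B)\ge0$, with equality iff $A\le_iB$.

(b) $\alpha(A,C)\le\alpha(A,B)+\alpha(B,C)$ for $A\subseteq B\subseteq C$, with equality if $B\le_sC$.

(c) $\alpha(X,X\cup Y)\le\alpha(Z,Y)$ if $Z\subseteq X\cap Y$.

(d) (*Weak niceness.*) If $A<_sB$ and $m$ is fixed, whp every embedding of $A$ has $m$ extensions to $B$ that are disjoint outside $A$.

*Proof.* If $A\le_sB$, split the pair into primitive pairs and multiply the counts. In general, take a maximal $\bar A\subseteq B$ algebraic over $A$. Since $\le_i$ is transitive, $A\le_i\bar A\le_sB$. Put $\alpha(A,B)=\alpha(\bar A,B)$. This gives (a).

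Whp, if $B$ embeds in $M$, the maximum number of extensions of an embedding of $A$ is $N^{\alpha(A,B)+o(1)}$. Hence $\alpha$ is well defined. Parts (b) and (c) follow by comparing these maxima in those $M$ that contain the whole structure. For (b), extend in two stages. For (c), restrict each extension to $Y$.

For (d), let $x\in B\setminus A$ and $A\cup\{x\}\le_iX\le_sB$. Then
$$\alpha(A\cup\{x\},B)=\alpha(A,B)-\alpha(A,X)<\alpha(A,B).$$
So each new vertex lies in a vanishing fraction of the extensions, and we can choose greedily. ∎

For $k\ge1$, let $\mathrm{cl}^k(A)$ be the union of all subsets $C$ of the ambient structure with $|C|\le k$ and $C\cap A\le_iC$. It is unchanged when computed in a substructure containing it. In $M$, its size is whp bounded in terms of $k$ and $|A|$. Applying Lemma 1 to unions of such sets $C$ gives
$$A\le_i\mathrm{cl}^k(A),\qquad \mathrm{cl}^s(\mathrm{cl}^r(A))\subseteq\mathrm{cl}^{rs}(A),\tag{1}$$
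whenever the finite sets involved occur. Put $\alpha_r(A,B)=\alpha(A,\mathrm{cl}^r(B))$. By Lemma 1,
$$\alpha_{r+1}(A,B)\le\alpha_r(A,B),\qquad \alpha_r(A,C)\le\alpha_r(A,B)+\alpha_r(B,C).\tag{2}$$

The *$k$-type* of a tuple $\bar a$ is the isomorphism type of $(\mathrm{cl}^k(\bar a),\bar a)$. It *occurs* if the probability that $M$ realizes it does not tend to 0. For a given $k$ and tuple length, finitely many types occur, and whp no others are realized.

For $r\ge k$, an occurring $r$-type of a tuple $\bar ab$ is *$k$-good* if the following holds whp. For every $\bar a'$ in $M$ with the $r$-type of $\bar a$, there are at least
$$N^{\alpha_r(\bar a,\bar ab)-o(1)}$$
elements $b'$ such that $\bar a'b'$ has the $k$-type of $\bar ab$.

A polynomial context is *polynomially semi-nice* if, for each $k$ and each tuple length, there is $r\ge k$ such that all occurring $r$-types of that length are $k$-good. *Semi-niceness* asks only for one $b'$.

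## 3. The theorem

Given $M$, list its nonempty subsets in order of increasing size. Draw an expansion $M^+$ by deciding, for each set in turn, which new relations hold of its enumerations. A *base embedding* is an embedding for the old vocabulary. The symbols $\alpha,\le_i,\le_s,\mathrm{cl}$ always refer to $M$. For $M^+$ we write $\alpha^+,\le_i^+,\le_s^+,\mathrm{Cl}$.

The expansion is *polynomial* if each nonempty finite structure $S$ in the new vocabulary, with occurring reduct, is of one of two kinds.

* $S$ is *forbidden*: it never appears in $M^+$.
* $S$ has an exponent $\beta(S)\le0$ and bounds $p^\pm(S)$, which may depend on $M$ and are whp $N^{\beta(S)+o(1)}$, with the following property. Let $g:S\to M$ be a base embedding. Condition on any history before $g(S)$ is drawn in which $g$ embeds all proper substructures of $S$. Then $g$ embeds $S$ in $M^+$ with probability between $p^-(S)$ and $p^+(S)$.

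These data are invariant under isomorphism. A *pattern* is a finite structure in the new vocabulary with occurring reduct and no forbidden substructure. For patterns $A\subseteq B$, put
$$\beta(A,B)=\sum_{S\subseteq B,\ S\not\subseteq A}\beta(S),\qquad p^\pm(A,B)=\prod_{S\subseteq B,\ S\not\subseteq A}p^\pm(S),\qquad w=\alpha+\beta.$$
Since $\beta$ is additive, the *weight* $w$ also satisfies Lemma 1(b). The irrationality hypothesis is:

**(I)** If $A<_sB$ and $w(A,C)\ge0$ for all $A\subseteq C\subseteq B$, then $w(A,B)>0$.

Call $B$

* *safe* over $A$ if $w(A,C)>0$ for all $A\subsetneq C\subseteq B$;
* *rigid* over $A$ if $w(C,B)\le0$ for all $A\subseteq C\subseteq B$;
* a *step* over $A$ if $w(A,B)>0$ and $w(C,B)\le0$ for all $A\subsetneq C\subseteq B$.

**Theorem.** Let $M^+$ be a polynomial expansion of a polynomial context $M$, and assume (I).

**(A)** If $B$ occurs in $M^+$, then $A\le_i^+B$ iff $B$ is rigid over $A$, and $A\le_s^+B$ iff $B$ is safe over $A$. The pair is primitive in $M^+$ iff it is a step. The context $M^+$ is polynomial, hence weakly nice, and $\alpha^+=w$ on safe pairs. If $B$ is a pattern and $\emptyset\le_iB_0\le_sB$, then $B$ occurs in $M^+$ iff $B_0$ does and $B$ is safe over $B_0$.

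**(B)** If $B$ is a step over $A$, there is a constant $c$ such that the following holds whp for every embedding $f:A\to M^+$. If $f$ has $H$ extensions to base embeddings of $B$, and $\mu^\pm=Hp^\pm(A,B)$, then its number $\nu$ of extensions to embeddings $B\to M^+$ satisfies
$$\mu^--c\sqrt{\mu^-\log N}\le\nu\le\mu^++c\sqrt{\mu^+\log N}.$$

**(C)** If $M$ is polynomially semi-nice, so is $M^+$.

We mostly use (I) in the following form:
$$\text{if $B$ is rigid over $A$, then } w(A,B)<0\ \text{ or }\ \alpha(A,B)=\beta(A,B)=0.\tag{3}$$
To prove this, suppose $w(A,B)=0$ and take $A\le_i\bar A\le_sB$. Then $0=\beta(A,\bar A)+w(\bar A,B)$. Both terms are nonpositive, so both vanish. For $\bar A\subseteq C\subseteq B$ we get $w(\bar A,C)\ge w(\bar A,B)-w(C,B)\ge0$. So (I) forces $\bar A=B$, which proves (3).

## 4. Concentration

Fix $M$, patterns $A\subsetneq B$ with $v=|B|$, and a base embedding $f$ of $A$. Let $F$ be any family of base embeddings of $B$ extending $f$.

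*Plant* $f$: run the drawing, but force the subsets of $f(A)$ to come out as in $A$. Every outcome in which $f$ embeds $A$ becomes at least as likely as before. So a failure probability $O(N^{-v-1})$ in the planted process allows a union bound over all embeddings $f:A\to M^+$. Probabilities in this section refer to the planted process.

A map $g\in F$ *succeeds* if it embeds $B$ in $M^+$. Let $\nu$ count the successes, and put $\mu^\pm=|F|p^\pm(A,B)$. For $A\subseteq C\subseteq B$, let $\Delta_C$ be the largest number of members of $F$ that agree on $C$, and put $\mu_C=\Delta_Cp^+(C,B)$.

An *$m$-sunflower* with kernel $C\subsetneq B$ consists of $m$ injections that agree on $C$ and map $B\setminus C$ to pairwise disjoint sets.

**Lemma 2.** Let $A\subseteq C\subseteq B$.

(a) Any family of more than $(mv^2)^{|B\setminus C|}$ injections of $B$ that agree on $C$ contains an $m$-sunflower whose kernel contains $C$.

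(b) All members of a given $m$-sunflower in $F$ with kernel $C$ succeed with probability at most $p^+(C,B)^m$. Hence some such sunflower succeeds with probability at most $N^v\mu_C^m/m!$.

*Proof.* (a) Use induction on $|B\setminus C|$, the case $C=B$ being vacuous. Take a maximal sunflower with kernel $C$. If it has fewer than $m$ members, every map sends some point of $B\setminus C$ to one of its at most $mv$ vertices. So a fraction at least $1/(mv^2)$ of the maps agree on one more point, and induction applies.

(b) The sets $g(S)$, for $g$ in the sunflower and $S\not\subseteq C$, are distinct and not planted. Multiply their conditional probabilities in the order of drawing. There are at most $N^v\Delta_C^m/m!$ sunflowers. ∎

**Lemma 3.** Let $K,L\ge1$ and $\mu^-\ge KL$. Let $G$ be the event that each vertex outside $f(A)$ lies in the image of at most $K$ successes. If $\Pr(\neg G)\le N^{-2v}e^{-L}$, then with probability $1-O(e^{-L})$,
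$$\mu^--O\big(\sqrt{KL\mu^-}\big)\le\nu\le\mu^++O\big(\sqrt{KL\mu^+}\big).$$
The implied constants depend only on $v$.

*Proof. Upper bound.* Put $\mu=\mu^+$, $t=\sqrt{KL\mu}\le\mu$ and $m=\lceil t/K\rceil\le2t/K$. On $G$, each success meets at most $vK$ successes outside $f(A)$. So if $\nu\ge\mu+2t+mvK$, there are at least $(\mu+2t)^m$ ordered successful $m$-sunflowers with kernel $A$. Their expected number is at most $\mu^m$. By Markov's inequality, this has probability at most
$$(1+2t/\mu)^{-m}\le e^{-mt/\mu}\le e^{-L}.$$

*Lower bound.* Now put $\mu=\mu^-$ and $t=\sqrt{KL\mu}$, so $1\le t\le\mu$. For each $g\in F$, list the sets $S\subseteq B$ with $S\not\subseteq A$ as $S_1,\dots,S_q$, in the order in which their images are drawn. Define
$$y_j(g)=\mathbf 1[g\text{ embeds each of }S_1,\dots,S_j]\prod_{i>j}p^-(S_i),\qquad \nu_j=\sum_{g\in F}y_j(g).$$
Thus $\nu_0=\mu$ and $\nu_q=\nu$.

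Fix $j\ge1$. For a set $T\subseteq M$, let $\xi_T$ be the sum of $y_j(g)$ over those $g$ with $g(S_j)=T$. At most $N^v$ sets $T$ are relevant. Write $\mathbb E_T$ for conditional expectation just before $T$ is drawn.

Each proper subset of $S_j$ lies in $A$ or comes earlier in the list. Hence $\mathbb E_T\,y_j(g)\ge y_{j-1}(g)$ when $g(S_j)=T$, and so
$$\sum_T\xi_T=\nu_j,\qquad \sum_T\mathbb E_T\,\xi_T\ge\nu_{j-1}.$$

Iterating the inequality for $y_j$ shows that $y_j(g)$ is at most the conditional probability of success just after $T$ is drawn. The maps contributing to $\xi_T$ share a vertex outside $f(A)$. Therefore
$$\xi_T\le K+N^v\Pr(\neg G\mid\text{history through }T).$$
Put $\zeta_T=\min(\xi_T,K)$. Then $\sum_T\mathbb E_T(\xi_T-\zeta_T)$ has mean at most $e^{-L}$. So, except with probability $e^{-L}$, we have $\sum_T\mathbb E_T\,\zeta_T\ge\nu_{j-1}-1$.

Let $\lambda=L/t$, so that $\lambda K=t/\mu$. The inequality $e^{-x}\le1-x+x^2$ for $x\ge0$ gives
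$$\mathbb E_T\,e^{-\lambda\zeta_T}\le\exp\big(-\lambda(1-t/\mu)\mathbb E_T\,\zeta_T\big).$$
By successive conditioning, $\exp\big(\lambda\sum_T((1-t/\mu)\mathbb E_T\,\zeta_T-\zeta_T)\big)$ has mean at most 1. Markov's inequality now gives, except with total probability $2e^{-L}$,
$$\nu_j\ge\sum_T\zeta_T\ge(1-t/\mu)(\nu_{j-1}-1)-t.$$
If this holds for all $j\le q$, then $\nu_j\ge\mu-3jt$ by induction. ∎

## 5. Proof of (A) and (B)

Let $F$ consist of all base extensions of $f$. We may assume that $M$ satisfies the finitely many whp estimates used below.

**Rigid pairs.** Suppose $B$ is rigid over $C\supseteq A$, and let $C\subseteq C'\subsetneq B$. By (3) and Lemma 1, either $\Delta_{C'}$ is bounded or $\mu_{C'}\le N^{-\eta}$ for a fixed $\eta>0$. Apply Lemma 2 with a large constant $m$. For any prescribed $d$, except with probability $N^{-d}$, only boundedly many successes agree on $C$. Taking $C=A$ shows that rigid pairs have bounded extension counts.

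**Steps.** Let $B$ be a step over $A$. If $A\le_i\bar A\le_sB$, then $w(\bar A,B)\ge w(A,B)>0$, so $\bar A=A$. Thus $A\le_sB$ and $\mu^\pm=N^{w(A,B)+o(1)}$.

For each $x\in B\setminus A$, the pattern $B$ is rigid over $A\cup\{x\}$. So Lemma 3 applies with $K$ constant and $L=(v+1)\log N$. This proves (B). In particular, whp every embedding of $A$ in $M^+$ has $N^{w(A,B)+o(1)}$ extensions to $B$.

**General pairs.** If $B$ is not rigid over $A$, choose a maximal $C\supseteq A$ with $w(C,B)>0$. Then $B$ is a step over $C$. If $B$ occurs in $M^+$, it is therefore not algebraic over $A$. This identifies $\le_i^+$.

Suppose next that no $C$ with $A\subsetneq C\subseteq B$ is rigid over $A$. Repeating the choice just made gives a chain of steps from $A$ to $B$. By Lemma 1(b), $w$ adds along this chain. So $w(A,B)>0$ unless $A=B$, and whp every embedding of $A$ has $N^{w(A,B)+o(1)}$ extensions to $B$. The same applies to each intermediate $C$, so $B$ is safe over $A$. Conversely, a safe pair clearly has no such rigid $C$.

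This identifies $\le_s^+$ and shows that $M^+$ is polynomial, with $\alpha^+=w$ on safe pairs. Safe pairs also satisfy $A\le_sB$, because $A\le_iC$ implies $w(A,C)\le0$.

A step is safe, since $w(A,C)\ge w(A,B)-w(C,B)>0$ for $C\ne A$. It is primitive because $B$ is rigid over each such $C$. Conversely, a primitive pair must equal the last step of its chain.

**Occurrence.** Given $M$, the expected number of copies of $C$ is whp at most $N^{w(\emptyset,C)+o(1)}$. Hence
$$w(\emptyset,C)\ge0\quad\text{if $C$ occurs in }M^+.\tag{4}$$
If $B$ occurs and $B_0\subseteq C\subseteq B$, then $w(B_0,C)=w(\emptyset,C)-w(\emptyset,B_0)\ge0$. By (I), $B$ is safe over $B_0$. Conversely, if $B$ is safe over $B_0$, whp every copy of $B_0$ extends to $B$. ∎

## 6. Proof of (C)

Fix $k$ and a tuple length. By (2), an occurring refinement of a $k$-good type is $k$-good. Take a sequence of $r$-types of $\bar ab$ occurring in $M^+$, for $r=k,k+1,\dots$, each refining the previous one. By König's lemma, it suffices to show that one of them is $k$-good.

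Their union is a structure $U=\bigcup_r\mathrm{Cl}^r(\bar ab)$. By (1) and the inclusion $\mathrm{cl}^s\subseteq\mathrm{Cl}^s$, every finite tuple of $U$ has a finite $s$-closure and an occurring $s$-type, in either vocabulary. Put $U_0=\bigcup_r\mathrm{Cl}^r(\bar a)$. By (1) and (A), every finite $Y\subseteq U$ is safe over $Y\cap U_0$.

For finite $X\subseteq U$, an *$r$-map* is a map $f:X\to M$ that extends to a base isomorphism $\mathrm{cl}^r(X)\to\mathrm{cl}^r(fX)$. An *$r$-embedding* is an $r$-map that also embeds $X$ in $M^+$. Put $w_r=\alpha_r+\beta$, which also satisfies (2).

**Lemma 4.** Let $A\subseteq D\subseteq U$ be finite, and let $s\ge1$.

(a) For some $r\ge s$, whp every $r$-map on $A$ extends to at least $N^{\alpha_r(A,D)-o(1)}$ $s$-maps on $D$.

(b) Suppose $w_j(A,C)>0$ for all $j$ and all $A\subsetneq C\subseteq D$. Then for some $r\ge s$, whp every $r$-embedding of $A$ extends to at least $N^{w_r(A,D)-o(1)}$ $s$-embeddings of $D$.

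*Proof.* Both conclusions are trivial for $A=D$. Both also compose: if one holds for $(C,D,s)$ with parameter $r'$, and for $(A,C,r')$ with parameter $r$, then by (2) it holds for $(A,D,s)$ with parameter $r$. So (a) follows from the hypothesis on $M$, one point at a time.

For (b), use induction on $|D\setminus A|$. Choose a maximal $C$ with $A\subseteq C\subseteq D$ and $w_j(C,D)>0$ for all $j$. Then $C\ne D$, so induction handles $(A,C)$. It remains to treat $(C,D)$.

By maximality, we may increase $s$ so that $w_s(C',D)\le0$ for all $C\subsetneq C'\subseteq D$. Take $r$ from (a) for $(C,D,s)$. Given an $r$-map $f$ on $C$, apply Section 4 to the family $F$ of $s$-maps on $D$ extending $f$. Each member extends to a base embedding of $\mathrm{cl}^s(D)$. So for any fixed $\varepsilon>0$, whp
$$\mu^-\ge N^{w_r(C,D)-\varepsilon},\qquad \mu_{C'}\le N^{w_s(C',D)+\varepsilon}\le N^\varepsilon\quad(C'\supsetneq C).$$
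Lemma 2, with $m=\lceil N^{2\varepsilon}\rceil$, gives the event $G$ with $K=v(mv^2)^v$, except with superpolynomially small probability. Take $L=(v+1)\log N$. For small $\varepsilon$ we have $KL=o(\mu^-)$, so Lemma 3 gives $\nu\ge\mu^-/2$. ∎

**Choosing the parameters.** Let $E=\mathrm{Cl}^k(\bar ab)$. Choose $\delta>0$ so that every negative weight of a pair of patterns of size at most $k$ is at most $-3\delta$.

Among the finite sets $A$ with $E\cap U_0\subseteq A\subseteq U_0$, choose one for which $w(\emptyset,A)$ is within $\delta$ of the infimum. This is possible by (4). Put $D=A\cup E$, so that $D\cap U_0=A$.

For $A\subseteq C\subseteq D$ and any $j$, put $Y=\mathrm{cl}^j(C)$ and $Z=Y\cap U_0$. Since $C\cap Z=A$ and $\beta\le0$, Lemma 1(c) gives
$$w_j(A,C)\ge w(Z,Y)=\alpha^+(Z,Y).\tag{5}$$
This is positive if $C\ne A$, so Lemma 4(b) applies. Choose $s\ge k$ with $w_s(A,D)\le\inf_jw_j(A,D)+\delta$. Take the corresponding $r$, and put $\gamma=w_r(A,D)$.

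We show that the $R$-type of $\bar ab$ is $k$-good for large $R$. Let $\sigma:\mathrm{Cl}^R(\bar a)\to\mathrm{Cl}^R(\bar a')$ be an isomorphism taking $\bar a$ to a tuple $\bar a'$ of $M^+$. By (1), $f=\sigma|_A$ is an $r$-embedding if $R$ is large. So $f$ extends to at least $N^{\gamma-o(1)}$ $s$-embeddings $g$ of $D$.

We always have $g(E)\subseteq\mathrm{Cl}^k(g(\bar ab))$. Call $g$ *bad* if the inclusion is strict. A bad $g$ has a witness $W\not\subseteq g(E)$, of size at most $k$, that is rigid over $W\cap g(\bar ab)$. Then $W$ is also rigid over $W_0=W\cap g(D)$.

**A witness has negative weight.** Suppose $w(W_0,W)=0$. By (3), $\alpha(W_0,W)=\beta(W_0,W)=0$, so $W\subseteq\mathrm{cl}^s(gD)$. Pull $W$ back to a set $V\subseteq U$ along a base isomorphism $\hat g:\mathrm{cl}^s(D)\to\mathrm{cl}^s(gD)$ extending $g$.

Every nonempty $S\subseteq V$ has $\beta(S)\le\beta(\hat gS)$: the two sides are equal if $S\subseteq D$, and otherwise the right side is 0. So $V$ is rigid over $V\cap\bar ab$. Hence $V\subseteq E$ and $W\subseteq g(E)$, a contradiction. Therefore $w(W_0,W)\le-3\delta$.

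**Bad maps are rare.** Put $Q=\mathrm{cl}^s(gD)\cup W$. Its size is bounded independently of $R$. By Lemma 1 and $\beta\le0$,
$$w(\emptyset,Q)\le w(\emptyset,A)+w_s(A,D)+w(W_0,W).$$
Take $X$ with $fA\le_i^+X\le_s^+Q$. For large $R$, (1) gives $X\subseteq\mathrm{Cl}^R(\bar a')$. Thus $\sigma^{-1}(X)$ was a candidate for $A$, and $w(\emptyset,X)\ge w(\emptyset,A)-\delta$. Consequently
$$\alpha^+(fA,Q)=w(X,Q)=w(\emptyset,Q)-w(\emptyset,X)\le w_s(A,D)-2\delta\le\gamma-\delta.$$
There are boundedly many isomorphism types of $Q$ with its marked copy of $D$. By Lemma 1 for $M^+$, at most $N^{\gamma-\delta+o(1)}$ maps $g$ are bad.

**Conclusion.** If $g$ is not bad, then $\bar a'g(b)$ has the $k$-type of $\bar ab$. At most $|E|!$ such maps share a value $g(b)$. So there are at least $N^{\gamma-o(1)}$ suitable elements $b'$.

Finally, take $Y=\mathrm{cl}^r(D)$ and $Z=Y\cap U_0$. For large $R$ we have $Z\subseteq\mathrm{Cl}^R(\bar a)$ and
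$$\bar a\subseteq\mathrm{Cl}^R(\bar a)\subseteq\mathrm{Cl}^R(\bar a)\cup Y\subseteq\mathrm{Cl}^R(\bar ab).$$
The first and last extensions are algebraic. Lemma 1 and (5) give $\alpha_R^+(\bar a,\bar ab)\le\alpha^+(Z,Y)\le\gamma$. So the $R$-type is $k$-good. ∎

## 7. Quantifier elimination and limit laws

**Corollary.** The following hold in every polynomially semi-nice context, and so in $M^+$ under the hypotheses of (C). Parts (i) and (ii) use only semi-niceness.

(i) For each first-order formula $\varphi(\bar x)$ there is $r$ such that whp $\varphi$ defines the union of a fixed set of $r$-types. Hence $\varphi$ is whp equivalent to a Boolean combination of formulas asserting that $\bar x$ has a given algebraic extension.

(ii) For each sentence $\varphi$ there are finitely many integers $c_i$ and structures $C_i$, algebraic over $\emptyset$, with
$$\Pr(\varphi)=\sum_ic_i\Pr(C_i\text{ embeds})+o(1).$$

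(iii) For each $\varphi(\bar x,y)$ there is $R$ such that whp, for every $\bar a$, the number of solutions of $\varphi(\bar a,y)$ is either bounded or $N^{\gamma+o(1)}$, where $\gamma>0$ depends only on the $R$-type of $\bar a$.

*Proof.* (i) Use induction on the formula. Only the existential step needs an argument. Suppose $k$-types decide $\psi(\bar x,y)$, and take the corresponding $r$. Whp $\exists y\,\psi(\bar a,y)$ holds iff the $r$-type of $\bar a$ extends to an occurring $r$-type whose $k$-type satisfies $\psi$. For the last assertion, the $r$-type of a tuple is the largest occurring $r$-type that embeds over it.

(ii) An $r$-type $C$ of the empty tuple embeds iff it embeds in $\mathrm{cl}^r(\emptyset)$. So, up to $o(1)$, the embedding probabilities are obtained from the probabilities of the $r$-types by a unitriangular integer matrix. Invert it and use (i).

(iii) Suppose $k$-types decide $\varphi$, and take the corresponding $r$. If there are solutions $b$, let $\gamma$ be the maximum of $\alpha_r(\bar a,\bar ab)$ over them. Lemma 1 gives the upper bound, which is constant if $\gamma=0$. Goodness gives the lower bound. By semi-niceness with $r$ in place of $k$, the $r$-types realized over $\bar a$ depend only on its $R$-type for some $R$. ∎

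By (ii), the convergence law holds if the embedding probabilities converge, and the 0–1 law holds if each tends to 0 or 1. Shelah's "very weak" laws follow by taking differences. In particular, suppose no nonempty structure is algebraic over $\emptyset$ in the base. By (A) the same is true in $M^+$, so under the hypotheses of (C), $M^+$ obeys the 0–1 law.

## 8. Comparison with the printed statement

This section is not used in the proof.

**Hypotheses.** Definitions 3.3, 3.9(2) and 3.11 of [Sh] imply our assumptions on counts and probabilities. Shelah conditions on all other sets of at most the same size, and averaging gives our sequential bounds. His single error function $N^{o(1)}$ is recovered from our conclusions by diagonalization.

His irrationality hypothesis implies (I). Call a pair *nonnegative* if $A\le_sB$ and $w(A,C)\ge0$ for all intermediate $C$. By his Definition 4.8, $A\le_tB$ means that each $C$ with $A\subsetneq C\subseteq B$ is nonnegative over a proper subset containing $A$. He assumes $w(A,B)\ne0$ when $A<_sB$ and the pair is primitive for $<_t$.

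Take a counterexample to (I) with $B$ minimal. Then $A<_tB$, $w(A,B)=0$, and $w(A,C)>0$ for all $C$ strictly between. If $A<_tC<_tB$, a chain of nonnegative pairs leads from $C$ to $B$, giving $w(A,B)\ge w(A,C)>0$. So the pair is primitive for $<_t$, contrary to his assumption.

**Conclusions.** Under (I), nonnegative means safe. So his relations $\le_j,\le_t,<_{qr}$ are our rigid, safe and step relations. His $<_b$ means "not safe". By (A) and weak niceness, this is equivalent to having boundedly many disjoint extensions, which is his $<_a$.

Thus (A) gives the conclusions of Claim 4.11(1) and clause (b) of Conclusion 4.17. (The comparisons with the base in (b)(ii) and (b)(iv) are printed backwards.) Part (B) sharpens clause (c), whose main terms must be read as actual bounds on the counts and probabilities.

**Semi-niceness.** Our version agrees with his Definition 2.6G. Ours says that $(\mathrm{cl}^r(\bar a),\bar a,\bar ab,\mathrm{cl}^k(\bar ab))$ is one of his good quadruples. Conversely, if his definition holds with parameters $m,r$, then by (1) an isomorphism of $mr$-closures satisfies the hypothesis of his good quadruple, which supplies $b'$.

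The trivial expansion shows that semi-niceness must be assumed of the base. His quantitative assumption is Definition 3.4C. For $D=\mathrm{cl}^k(\bar ab)$, it requires $N^{\alpha(A_0,D)+o(1)}$ closure-preserving copies of $D$ over some $A_0\le_sD$ with $\bar a\subseteq A_0\subseteq\mathrm{cl}^r(\bar a)$. Taking $r\ge k$, Lemma 1 gives $\alpha_r(\bar a,\bar ab)\le\alpha(A_0,D)$. Each $b'$ accounts for boundedly many copies, so his assumption implies ours.

Hence (C) applies to all of his bases, gives semi-niceness in his sense, and can be iterated. However, it computes the exponent in $\mathrm{cl}^r(\bar ab)$ instead of $\mathrm{cl}^k(\bar ab)$. The following example shows that his exponent cannot be kept.

**Example.** A *chair* is a path $v_1v_2v_3v_4$ with an extra leaf attached to $v_3$. Let $M$ be the disjoint union of $n$ chairs and $\lfloor\sqrt n\rfloor$ pentagons. The $k$-closure of a point is its ball of radius $k-1$. Each new component contributes 1 to $\alpha$, except that a pentagon contributes $1/2$. Every rooted ball that is a proper part of a pentagon is also a ball in a chair. So $M$ satisfies Definition 3.4C.

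Make each triple a hyperedge independently with probability $N^{-\theta}$, where $\theta\in(1,3/2)$ is irrational. Then (I) holds. Consider a chair containing $b$, a pentagon $d_0d_1d_2d_3d_4$, and the single hyperedge $\{b,d_1,d_2\}$. This pattern is safe over $\emptyset$, with weight $3/2-\theta$.

By (3) and a first-moment bound, whp almost all copies of the pattern contain the 4-closure of their vertex $b$. That closure is the structure $D$ consisting of the chair, the path $d_0d_1d_2d_3$ and the hyperedge. With $\bar a$ empty, Definition 3.4C requires $N^{2-\theta+o(1)}$ closure-preserving copies of $D$. But in any such copy, the adjacent vertices $d_1,d_2$ both have degree two, so they lie in a pentagon. There are only $N^{3/2-\theta+o(1)}$ such copies.

The quadruple $(\emptyset,\emptyset,\{b\},D)$ is a "pretender" as Definition 4.6C is printed. If the pentagons are removed from $M$, it remains one and has no closure-preserving copy at all. So the auxiliary assertions about pretenders, 4.11$(*)_4$ and 4.17(d),(e), cannot be kept either. Part (C) and Corollary (iii) replace them.
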